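\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
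\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Tens}{\mathsf{Tens}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An existence criterion for monoidal abelian envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an internal necessary and sufficient condition for a rigid symmetric monoidal category to have an abelian envelope, and we construct the envelope as a category of sheaves. The same method decides whether there is any faithful tensor functor to a tensor category. Earlier internal criteria apply only to envelopes with the quotient property. Over every field we construct a symmetric abelian envelope, with objects of finite length, which does not have that property. This answers two questions of Flake, Gruber and Heidersdorf.
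\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a field. We use the language of \cite{Co1}. A `pseudo-tensor category' over $k$ is a $k$-linear rigid symmetric monoidal category which is additive and idempotent complete and has $\End(\unit)=k$, and a `tensor category' is an abelian one. By a `point' of a pseudo-tensor category $\bD$ we mean a faithful tensor functor from $\bD$ to a tensor category over some field extension of $k$. A point is `universal' if every point factors through it by an essentially unique exact tensor functor. An `abelian envelope' is defined in the same way, using only tensor categories over $k$ itself.

Coulembier \cite[Theorem~A]{Co1} proved that $\bD$ has an abelian envelope if each of its morphisms becomes split after tensoring with a strongly faithful object. Related constructions appear in \cite{BEO, Co2, FLP}. The resulting envelopes have the `quotient property': all their objects are quotients of objects of $\bD$. Coulembier, Etingof, Ostrik and Pauwels \cite[Theorem~A]{CEOP} characterised the categories having a fully faithful envelope with this property, and conjectured that the property is automatic. Flake, Gruber and Heidersdorf \cite{FGH} recently found a counterexample without braiding, and asked whether there is a symmetric one.

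Beyond the quotient property, Coulembier \cite{Co3} showed that faithful functors to tensor categories are classified by a family of `local abelian envelopes', one for each homological kernel that occurs. Barbieri-Viale and Kahn \cite[Proposition~6.2]{BVK} showed that a universal point exists if and only if there is a point and all points have the same kernel on a certain universal rigid abelian category. These criteria refer to all functors out of $\bD$. They do not say which kernels occur, or whether any does.

Here we answer these questions in terms of $\bD$ alone. Let $\bK$ be the monoidal category obtained from $\bD$ by freely adjoining kernels. A morphism $U\to\unit$ in $\bK$ is given by two morphisms $A\to A'$ and $A\to\unit$ in $\bD$, and it is zero when the second factors through the first. For $f:X\to Y$ in $\bD$, let $s_f:S_f\to\unit$ be the pullback in $\bK$ of $f\otimes f^\vee$ along the morphism $\unit\to Y\otimes X^\vee$ adjoint to $f$. A `standard cover' is a tensor product of morphisms $s_f$ and non-zero morphisms $W\to\unit$ of $\bD$. A morphism $v:U\to\unit$ is `persistent' if $s\otimes v\neq0$ for all standard covers $s$.

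A `splitting system' is a class $\cS$ of non-zero morphisms to $\unit$ in $\bK$ which contains the standard covers and is closed under tensor products. It is `rational' if, for all $u,v:U\to\unit$ with $u\in\cS$ and $u\otimes v-v\otimes u\notin\cS$, there is $\lambda\in k$ with $v-\lambda u\notin\cS$.

\begin{thmA}\label{ThmA}
Let $\bD$ be any pseudo-tensor category over $k$.
\begin{enumerate}[label=(\roman*)]
\item $\bD$ has a point if and only if no standard cover is zero.
\item $\bD$ has a universal point if and only if $\id_\unit$ is persistent and the class $\cS$ of persistent morphisms is closed under tensor products.
\item $\bD$ has an abelian envelope if and only if exactly one maximal splitting system $\cS$ is rational.
\end{enumerate}
In (ii) and (iii), the ind-completion of the universal tensor category consists of the presheaves $\bK^{\op}\to\Vecc_k$ which are exact on the sequences
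$$U\otimes U\otimes Z\xrightarrow{(u\otimes U-U\otimes u)\otimes Z}U\otimes Z\xrightarrow{u\otimes Z}Z\to0,\qquad u\in\cS,\; Z\in\bK.$$
\end{thmA}

Theorem~\ref{Thm} says more. It identifies the local abelian envelopes with the maximal splitting systems, and it determines which of them are fully faithful. For $k=\mC$ and $\bD$ of countable type, maximal systems can be avoided in (iii): the envelope exists if and only if the persistent morphisms form a rational splitting system, see Theorem~\ref{ThmC}. These results concern symmetric categories, as does \cite{Co1}. We give no criterion in the absence of a braiding.

The use of sheaves comes from \cite{Co1, Co2}, splitting by morphisms rather than by objects from \cite[\S 2.4]{CEOP}, and the site $\bK$ from \cite{Co3}, where its topology is extracted from a given functor. The new step is Theorem~\ref{ThmRigid}: once the morphisms $s_f$ are declared to be covers, all compact sheaves are rigid. No functor to a tensor category is needed in advance, and the only obstruction is that a cover might be zero. The form of Theorem~\ref{ThmA} is modelled on Cohn's description of homomorphisms to skew fields by prime matrix ideals \cite{Cohn}.

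\subsection*{Application I: Obstructions to faithful tensor functors}
A category which contains a nilpotent endomorphism of non-zero trace has no points, see \cite[\S 5.8]{De2}. We will see that a single $s_f$ vanishes precisely when there is $g$ with $fgf=0$ and $\tr(gf)\neq0$. Theorem~\ref{ThmA}(i) therefore extends Deligne's obstruction to a complete list of obstructions, each of which is the solvability of a linear equation in $\bD$. Applied to quotients of $\bD$, our results characterise the kernels of tensor functors to tensor categories. In the symmetric setting these are the tensor ideals `of abelian type' studied in \cite{CEO}.

\subsection*{Application II: Envelopes without the quotient property}
If the conjecture of \cite{CEOP} were true for symmetric categories, Theorem~\ref{ThmA} would produce no fully faithful envelopes beyond those of \cite{CEOP}. We show that it is false.

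\begin{thmA}\label{ThmB}
Over every field there is a symmetric tensor category $\bT$, with all objects of finite length, which is the abelian envelope of a full pseudo-tensor subcategory $\bD$ and contains an invertible object $L$ with $\Hom(X,L)=0$ for all $X\in\bD$.
\end{thmA}

This gives a positive answer to \cite[Question~1.1(a)]{FGH}. Since $L$ is simple, it also gives a negative answer to part (c) of that question, which asks whether the quotient property always holds for simple objects.

\subsection*{Structure of the paper}
Section~\ref{SecPrel} collects facts on formal kernels and rigid objects. Splitting systems are introduced in Section~\ref{SecSplit}, and their sheaves are studied in Section~\ref{SecSh}. Section~\ref{SecMain} contains the proofs of Theorems~\ref{ThmA} and~\ref{ThmB}.

\section{Preliminaries}\label{SecPrel}
Categories and functors are $k$-linear. Monoidal categories are symmetric, and a tensor functor is a symmetric monoidal functor. Pseudo-tensor categories are essentially small, and we replace essentially small categories by small ones when convenient. We write $X$ for $\id_X$ inside tensor products.

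\subsection{Tensor categories}
\subsubsection{}\label{Facts}
We use the following facts about a tensor category $\bT$, see \cite[\S 1]{DM}, \cite[\S 7]{De1}, \cite[\S 1.3]{Co1} and \cite[Proposition~2.3.2]{CEOP}.
\begin{enumerate}[label=(T\arabic*)]
\item The tensor product is exact and $\unit$ is simple. Tensor products of non-zero objects, or of non-zero morphisms, are non-zero.
\item An exact tensor functor from $\bT$ to a tensor category is faithful.
\item $\Ind\bT$ is a closed monoidal Grothendieck category whose rigid objects are those of $\bT$.
\item For non-zero $u:U\to\unit$ in $\bT$, the following sequence is exact:
$$\sigma_u:\quad U\otimes U\xrightarrow{\delta_u}U\xrightarrow{u}\unit\to0,\qquad \delta_u:=u\otimes U-U\otimes u.$$
\end{enumerate}
We use the notation $\sigma_u$ and $\delta_u$ in every additive monoidal category.

\begin{definition}\label{DefEnv}
A {\bf point} of a pseudo-tensor category $\bD$ over $k$ is a faithful tensor functor $F:\bD\to\bT$ to a tensor category over a field extension of $k$. Composition with $F$ gives functors
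\begin{equation}\label{EqEnv}
\Tens^{ex}(\bT,\bT')\;\to\;\Tens^{faith}(\bD,\bT')
\end{equation}
from exact to faithful tensor functors. The point is {\bf universal} if \eqref{EqEnv} is an equivalence for all tensor categories $\bT'$ over extensions of $k$. It is an {\bf abelian envelope} if $\bT$ is a tensor category over $k$ and \eqref{EqEnv} is an equivalence for all $\bT'$ over $k$.
\end{definition}

The first notion is that of \cite[Definition~6.1]{BVK} and the second that of \cite[Definition~1.3.4]{Co1}. In \cite{CEOP, FGH} an envelope is also required to be full.

\subsection{Formal kernels}
\subsubsection{}\label{DefK}
For a pseudo-tensor category $\bD$, let $\bK$ be the opposite of the category of finitely presented functors $\bD\to\Vecc_k$, equipped with Day convolution. It is called $\mathsf{Noy}\,\bD$ in \cite{Co3}. The Yoneda embedding makes $\bD$ a full monoidal subcategory of $\bK$. For $a:A\to A'$ in $\bD$, we write $\iota_a:\Ker a\to A$ for its kernel in $\bK$. The following properties restate the Yoneda lemma and the universal property of Day convolution \cite{IK}.
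\begin{enumerate}[label=(K\arabic*)]
\item $\bK$ is additive and has kernels, its tensor product is left exact in each variable, and every object is of the form $\Ker a$.
\item For $B\in\bD$, every morphism $\Ker a\to B$ is of the form $h\circ\iota_a$ with $h\in\bD(A,B)$. It is zero if and only if $h$ factors through $a$.
\item For a tensor category $\bT$, restriction is an equivalence from left exact tensor functors $\bK\to\bT$ to tensor functors $\bD\to\bT$.
\end{enumerate}
We denote the left exact extension of $F:\bD\to\bT$ by $\widetilde F$. By (K1), the object $\Ker a\otimes\Ker b$ is the kernel of
$$(a\otimes B,A\otimes b):\;A\otimes B\to (A'\otimes B)\oplus(A\otimes B').$$
Together with (K2), this turns the vanishing of a tensor product of morphisms to $\unit$ in $\bK$ into the solvability of a linear equation in $\bD$. Objects of $\bK$ need not be rigid.

\subsection{Rigid objects}
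Let $\bC$ be a closed monoidal Grothendieck category, with internal Hom $[-,-]$. We call a morphism $h$ in $\bC$ {\bf pure} if $M\otimes-$ preserves its kernel for every $M\in\bC$. Part (i) below is a variant of \cite[Proposition~3.1]{BVK}.

\begin{lemma}\label{LemPure}
Let $h:A\to B$ be a morphism between rigid objects of $\bC$.
\begin{enumerate}[label=(\roman*)]
\item If $h$ is pure, then $\ker h$ and $\coker(h^\vee)$ are rigid, and $\ker h\to A$ is dual to $A^\vee\to\coker(h^\vee)$.
\item Assume that every object of $\bC$ is a quotient of a coproduct of rigid objects. If $\coker h$ is rigid, then $h$ is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $N=\coker(h^\vee)$. For every $M$ we have $[N,M]=\ker(M\otimes h)$, and in particular $[N,\unit]=\ker h$. Purity says that the canonical morphism $M\otimes[N,\unit]\to[N,M]$ is always invertible. The case $M=N$ shows that $N$ is rigid with dual $[N,\unit]$, which gives (i).

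For (ii), consider first an exact sequence $0\to M'\to M\to M''\to0$ with $M$ and $M''$ rigid. Given $P\in\bC$, choose an exact sequence $0\to P_1\to P_0\to P\to0$ with $P_0$ a coproduct of rigid objects. Then $P_0\otimes-$ is exact, and the snake lemma gives an exact sequence
$$\ker(P_1\otimes M''\to P_0\otimes M'')\to P\otimes M'\to P\otimes M.$$
The first term is zero since $M''$ is rigid. So our sequence remains exact after tensoring with any $P$, and $M'$ is rigid by (i). Apply this first to $0\to\im h\to B\to\coker h\to0$ and then to $0\to\ker h\to A\to\im h\to0$. Both sequences remain exact after tensoring, so $h$ is pure.
\end{proof}

\section{Splitting systems}\label{SecSplit}
Fix a pseudo-tensor category $\bD$ over $k$, and let $\bK$ be as in \ref{DefK}.

\subsection{Universal splitting of morphisms}
\begin{definition}
A morphism $u:U\to\unit$ in $\bK$ {\bf splits} a morphism $f:X\to Y$ of $\bD$ if there is $g:U\otimes Y\to X$ with $f\circ g\circ(U\otimes f)=u\otimes f$.
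\end{definition}

For example, if $Z\in\bD$ and $Z\otimes f$ is a split morphism, then $\ev_Z:Z^\vee\otimes Z\to\unit$ splits $f$.

\subsubsection{}\label{Defsf}
Set $\hat f=(f\otimes X^\vee)\circ\co_X:\unit\to Y\otimes X^\vee$ and
$$S_f:=\Ker\Big((X\otimes Y^\vee)\oplus\unit\xrightarrow{(f\otimes f^\vee,\,-\hat f)}Y\otimes X^\vee\Big).$$
Let $s_f:S_f\to\unit$ be induced by the second projection. By adjunction, a morphism $U\to S_f$ is a pair $(g:U\otimes Y\to X,\;u:U\to\unit)$ with $f\circ g\circ(U\otimes f)=u\otimes f$. Hence $u$ splits $f$ if and only if it factors through $s_f$. In particular, $s_f$ splits $f$.

\begin{lemma}\label{LemHtp}
If $u$ splits $f$ by means of $g$, there is $r:U\otimes X\to\Ker f$ with
$$\iota_f\circ r+g\circ(U\otimes f)=u\otimes X\qquad\text{and}\qquad r\circ(U\otimes\iota_f)=u\otimes\Ker f.$$
\end{lemma}
\begin{proof}
The composite of $u\otimes X-g\circ(U\otimes f)$ with $f$ is zero. This defines $r$ and gives the first identity. For the second, precompose the first with $U\otimes\iota_f$ and cancel the monomorphism $\iota_f$.
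\end{proof}

\subsection{Covers and persistence}
\begin{definition}\label{DefSys}
A {\bf standard cover} is a finite, possibly empty, tensor product of morphisms $s_f$ and of non-zero morphisms $W\to\unit$ in $\bD$.

A {\bf splitting system} is a class of non-zero morphisms in $\bK$ with target $\unit$ which contains all standard covers and is closed under tensor products.

A morphism $v:U\to\unit$ in $\bK$ is {\bf persistent} if $s\otimes v\neq0$ for every standard cover $s$. We write $\cP$ for the class of persistent morphisms.
\end{definition}

Every splitting system is contained in $\cP$ and, by Zorn's lemma, in a maximal splitting system. The class $\cP$ is itself a splitting system if and only if it contains $\id_\unit$ and is closed under tensor products. It is then the only maximal one.

\begin{lemma}\label{LemSF}
For a point $F:\bD\to\bT$, the class
$$\cS_F:=\{v:U\to\unit\text{ in }\bK\mid\widetilde F(v)\neq0\}$$
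is a splitting system. If $E:\bT\to\bT'$ is an exact tensor functor between tensor categories, then $\cS_{E\circ F}=\cS_F$.
\end{lemma}
\begin{proof}
By (T1) and faithfulness of $F$, the first claim reduces to $\widetilde F(s_f)\neq0$. Write $F(f)=i\circ p$, with $p$ an epimorphism onto an object $I$ and $i$ a monomorphism. Then
$$F(f\otimes f^\vee)=(i\otimes p^\vee)\circ(p\otimes i^\vee)\qquad\text{and}\qquad F(\hat f)=(i\otimes p^\vee)\circ\co_I.$$
Here $i\otimes p^\vee$ is a monomorphism and $p\otimes i^\vee$ is an epimorphism. Since $\widetilde F$ is left exact, $\widetilde F(s_f)$ is the pullback of $p\otimes i^\vee$ along $\co_I$, so it is an epimorphism. The second claim follows from (T2), since $E\circ\widetilde F$ is the left exact extension of $E\circ F$.
\end{proof}

\begin{definition}\label{DefRat}
For a splitting system $\cS$ and $Y\in\bD$, consider the following condition.
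\begin{enumerate}
\item[$(\mathrm{D}_Y)$] For all $u:U\to\unit$ in $\cS$ and $v:U\otimes Y\to\unit$ in $\bK$ with $v\circ(\delta_u\otimes Y)\notin\cS$, there is $w\in\bD(Y,\unit)$ with $v-u\otimes w\notin\cS$.
\end{enumerate}
We call $\cS$ {\bf rational} if $(\mathrm{D}_\unit)$ holds, and {\bf full} if $(\mathrm{D}_Y)$ holds for all $Y\in\bD$.
\end{definition}

This agrees with the introduction, since $v\circ\delta_u=u\otimes v-v\otimes u$ when $Y=\unit$.

\subsection{Examples}
\begin{example}\label{ExTrace}
By (K2), we have $s_f=0$ if and only if there is $c:Y\otimes X^\vee\to\unit$ with $c\circ(f\otimes f^\vee)=0$ and $c\circ\hat f\neq0$. If $g:Y\to X$ is adjoint to $c$, these conditions read
$$fgf=0\qquad\text{and}\qquad\tr(gf)\neq0.$$
In particular $s_f=0$ for an endomorphism $f$ with $f^2=0$ and non-zero trace.
\end{example}

\begin{example}\label{ExOld}
Suppose that $\bD$ is a full pseudo-tensor subcategory of a tensor category $\bT$, and that every object of $\bT$ is a quotient of an object of $\bD$. This is the situation of \cite[Theorem~A]{Co1} and \cite[Theorem~A]{CEOP}. Let $F$ be the inclusion. Covering $\widetilde F(S_f)$ by an object of $\bD$, we see that every $f$ is split by a non-zero morphism $W\to\unit$ of $\bD$.

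Let $v:\Ker a\to\unit$ be persistent. Choose a non-zero $w:W\to\unit$ in $\bD$ which splits $a$, and take $r$ as in Lemma~\ref{LemHtp}. Then $v\circ r\circ(W\otimes\iota_a)=w\otimes v\neq0$. So $v\circ r$ is a non-zero morphism of $\bD$, and therefore $\widetilde F(v)\neq0$. Hence $\cP=\cS_F$ is a splitting system. The earlier theorems thus treat the case where every cover can be refined to one in $\bD$.
\end{example}

\section{Sheaves on the category of formal kernels}\label{SecSh}
We keep $\bD$ and $\bK$, and fix a splitting system $\cS$.

\subsection{The category of sheaves}
\subsubsection{}
Let $\PSh\bK$ be the category of functors $\bK^{\op}\to\Vecc_k$, with Day convolution and Yoneda embedding $y$. Let $\Sh(\bK,\cS)$ be the full subcategory of {\bf sheaves}, meaning the presheaves $M$ for which
$$0\to M(Z)\xrightarrow{M(u\otimes Z)}M(U\otimes Z)\xrightarrow{M(\delta_u\otimes Z)}M(U\otimes U\otimes Z)$$
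is exact for all $u:U\to\unit$ in $\cS$ and $Z\in\bK$. The following proposition adapts \cite[\S 3.1--3.2]{Co1} to the non-rigid category $\bK$.

\begin{prop}\label{PropSh}
$\Sh(\bK,\cS)$ is a closed monoidal Grothendieck category. There is a left exact tensor functor $j:\bK\to\Sh(\bK,\cS)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The objects $jZ$ are compact generators. Every sheaf is a filtered colimit of objects $\coker j(h)$, with $h$ a morphism in $\bK$.
\item We have $j(h)=0$ if and only if $u\otimes h=0$ for some $u\in\cS$. In particular $\unit\neq0$.
\item For each $x:jZ\to jZ'$ there are $u:U\to\unit$ in $\cS$ and $h:U\otimes Z\to Z'$ with $j(h)=j(u)\otimes x$.
\item The sequence $j(\sigma_u)$ is exact for all $u\in\cS$. For a closed monoidal Grothendieck category $\bC$, composition with $j$ is an equivalence from cocontinuous tensor functors $\Sh(\bK,\cS)\to\bC$ to tensor functors $G:\bK\to\bC$ with $G(\sigma_u)$ exact for all $u\in\cS$.
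\end{enumerate}
\end{prop}
\begin{proof}
Call a presheaf $M$ torsion if each $x\in M(Z)$ is killed by $M(u\otimes Z)$ for some $u\in\cS$. As $\cS$ is closed under tensor products, the torsion presheaves form a Serre subcategory closed under coproducts. Call $M$ closed if $\Hom(\varphi,M)$ is bijective for all $\varphi$ with torsion kernel and cokernel. By \cite[Chapitre~III]{Ga}, the closed presheaves form a Grothendieck category whose inclusion has an exact left adjoint $M\mapsto M^+$. This functor kills precisely the torsion presheaves, and $M\to M^+$ has torsion kernel and cokernel.

We claim that the closed presheaves are the sheaves. By definition, $M$ is a sheaf if and only if $\Hom(-,M)$ inverts the morphisms
$$\varphi_{u,Z}:\;\coker y(\delta_u\otimes Z)\to yZ.$$
The cokernel of $\varphi_{u,Z}$ is torsion, since $h\circ(u\otimes B)=(u\otimes Z)\circ(U\otimes h)$ for $h:B\to Z$. Its kernel is torsion, since for $g:B\to U\otimes Z$ with $(u\otimes Z)\circ g=0$ we have
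$$g\circ(u\otimes B)=(\delta_u\otimes Z)\circ(U\otimes g).$$
So closed presheaves are sheaves. Conversely, a sheaf $M$ has no non-zero torsion subobject, so $M\subset M^+$. For $x\in M^+(Z)$ there is $u\in\cS$ such that the restriction of $x$ along $u\otimes Z$ lies in $M(U\otimes Z)$. This restriction is killed by $M(\delta_u\otimes Z)$, so it is also the restriction of some $x'\in M(Z)$. Since $M^+$ is a sheaf, $x=x'$. This proves the claim.

If $M$ is a sheaf, so is $[yZ,M]=M(-\otimes Z)$. Hence so is $[P,M]$ for any presheaf $P$, being a limit of such. By Day's reflection theorem \cite[Theorem~1.2]{Day}, the sheaves form a closed monoidal category and $(-)^+$ is a tensor functor. We set $jZ=(yZ)^+$, which is left exact in $Z$.

Sheaves are closed under filtered colimits of presheaves, so $jZ$ is compact. Every presheaf is a filtered colimit of finitely presented presheaves $\coker y(h)$, and (i) follows. Part (ii) says that $j(h)=0$ if and only if the image of $y(h)$ is torsion. Part (iii) says that $yZ'\to jZ'$ has torsion cokernel.

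Finally, $j(\sigma_u)$ is exact because $(-)^+$ inverts $\varphi_{u,\unit}$. By \cite{IK}, tensor functors $G:\bK\to\bC$ correspond to cocontinuous tensor functors $\PSh\bK\to\bC$. Such a functor factors through the monoidal localisation $(-)^+$ if and only if its right adjoint $C\mapsto\bC(G-,C)$ takes values in sheaves. This happens if and only if all $G(\sigma_u)\otimes GZ$ are exact, which proves (iv).
\end{proof}

\subsection{Rigidity}
Let $\bT_\cS$ be the full subcategory of rigid objects in $\Sh(\bK,\cS)$.

\begin{theorem}\label{ThmRigid}
The category $\bT_\cS$ is essentially small, is closed under kernels and cokernels, and contains the image of $j$. Its inclusion extends to a tensor equivalence $\Ind\bT_\cS\simeq\Sh(\bK,\cS)$.
\end{theorem}
\begin{proof}
We proceed in three steps.

1: We show that $j(f)$ is pure for every $f:X\to Y$ in $\bD$. Take $u=s_f\in\cS$, with $g$, $r$ and $\iota=\iota_f$ as in Lemma~\ref{LemHtp}, and set $Z=\Ker f$. In this step we omit $j$ from the notation. For a sheaf $M$, we must show that
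$$0\to Z\otimes M\xrightarrow{\iota\otimes M}X\otimes M\xrightarrow{f\otimes M}Y\otimes M$$
is exact. If $c:N\to X\otimes M$ satisfies $(f\otimes M)\circ c=0$, then the first identity in Lemma~\ref{LemHtp} gives
$$c\circ(u\otimes N)=(u\otimes X\otimes M)\circ(U\otimes c)=(\iota\otimes M)\circ(r\otimes M)\circ(U\otimes c).$$
The morphism $u\otimes N$ is an epimorphism, since $u$ is one and the tensor product is right exact. So the image of $c$ lies in that of $\iota\otimes M$. If $c:N\to Z\otimes M$ satisfies $(\iota\otimes M)\circ c=0$, the second identity gives
$$c\circ(u\otimes N)=(r\otimes M)\circ(U\otimes\iota\otimes M)\circ(U\otimes c)=0,$$
so $c=0$. Thus $j(f)$ is pure.

By Lemma~\ref{LemPure}(i), the objects $j(\Ker f)$ and $\coker(j(f)^\vee)$ are rigid, and $j(\iota_f)^\vee$ is the cokernel of $j(f)^\vee$. In particular $j$ takes values in $\bT_\cS$, and the assumption in Lemma~\ref{LemPure}(ii) holds.

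2: We show that $\coker j(h)$ is rigid for every morphism $h:\Ker a\to\Ker b$ in $\bK$, where $a:A\to A'$ and $b:B\to B'$. By (K2) there is $h_0:A\to B$ with $\iota_b\circ h=h_0\circ\iota_a$, so that
$$j(h)^\vee\circ j(\iota_b)^\vee=j(\iota_a)^\vee\circ j(h_0)^\vee.$$
By step 1, $j(\iota_b)^\vee$ is an epimorphism and $j(\iota_a)^\vee$ is the cokernel of $j(a)^\vee$. Hence
$$\coker(j(h)^\vee)\;\simeq\;\coker(j(f)^\vee),\qquad\text{for }\; f=(a,h_0):A\to A'\oplus B.$$
As $f$ lies in $\bD$, this object is rigid by step 1. Now Lemma~\ref{LemPure}(ii) shows that $j(h)^\vee$ is pure, and Lemma~\ref{LemPure}(i), applied to $j(h)^\vee$, shows that $\coker j(h)$ is rigid.

3: By step 2 and Proposition~\ref{PropSh}(i), every sheaf is a filtered colimit of rigid objects. The tensor product of sheaves is therefore exact, and all morphisms are pure. By Lemma~\ref{LemPure}(i), $\bT_\cS$ is closed under kernels and cokernels. Rigid objects are compact because $\unit$ is compact. So each of them is a summand of some $\coker j(h)$, and $\bT_\cS$ is essentially small. Since $\bT_\cS$ consists of compact objects and every sheaf is a filtered colimit of them, $\Ind\bT_\cS\to\Sh(\bK,\cS)$ is an equivalence.
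\end{proof}

We write $F_\cS:\bD\to\bT_\cS$ for the restriction of $j$. The unit of $\bT_\cS$ need not be simple, but its subobjects are controlled by $\bK$.

\begin{lemma}\label{LemSub}
\begin{enumerate}[label=(\roman*)]
\item Every subobject $J\subset\unit$ in $\bT_\cS$ is the image of $j(v)$ for some morphism $v$ in $\bK$.
\item If $v:V\to\unit$ in $\bK$ satisfies $j(v)\neq0$, then some splitting system contains both $\cS$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being compact, $J$ is the image of some $x:jZ\to\unit$. For $u\in\cS$ the morphism $j(u)\otimes x$ has the same image, so (i) follows from Proposition~\ref{PropSh}(iii).

For (ii), let $J$ be the image of $j(v)$. The morphism $J\otimes(\unit/J)\to\unit/J$ is a monomorphism, and its composite with the epimorphism $J\to J\otimes(\unit/J)$ is zero. So $J\otimes(\unit/J)=0$ and $J\otimes J=J$. It follows that $j(u\otimes v^{\otimes n})$ has image $J\neq0$ for all $u\in\cS$ and $n\ge1$. By symmetry, all tensor products of copies of $v$ and members of $\cS$ are non-zero. They form the required splitting system.
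\end{proof}

\subsection{Connection with points}
\begin{prop}\label{PropUni}
For a tensor category $\bT'$ over an extension of $k$, composition with $F_\cS$ is an equivalence from $\Tens^{ex}(\bT_\cS,\bT')$ to the category of points $F:\bD\to\bT'$ with $\cS\subset\cS_F$.
\end{prop}
\begin{proof}
By Theorem~\ref{ThmRigid}, cocontinuous tensor functors $\Sh(\bK,\cS)\to\Ind\bT'$ correspond to right exact tensor functors $\bT_\cS\to\Ind\bT'$. The latter take values in $\bT'$ by (T3), and they are exact because they commute with duals. By Proposition~\ref{PropSh}(iv), $E\mapsto E\circ j$ is therefore an equivalence from $\Tens^{ex}(\bT_\cS,\bT')$ to the category of tensor functors $G:\bK\to\Ind\bT'$ with $G(\sigma_u)$ exact for all $u\in\cS$.

Being isomorphic to some $E\circ j$, every such $G$ is left exact and takes values in $\bT'$. It also satisfies $G(u)\neq0$ for $u\in\cS$. Conversely, these properties imply that $G(\sigma_u)$ is exact, by (T4). By (K3), our category is thus equivalent to that of tensor functors $F:\bD\to\bT'$ with $\widetilde F(u)\neq0$ for all $u\in\cS$. Such a functor is faithful, since a non-zero morphism $X\to Y$ in $\bD$ is adjoint to a standard cover $Y^\vee\otimes X\to\unit$.
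\end{proof}

\begin{prop}\label{PropMax}
The splitting system $\cS$ is maximal if and only if $\cS=\cS_F$ for some point $F$. In that case:
\begin{enumerate}[label=(\roman*)]
\item $\bT_\cS$ is a tensor category over a field extension $k_\cS$ of $k$, and $F_\cS$ is a point whose splitting system is $\cS$;
\item $k_\cS=k$ if and only if $\cS$ is rational, and $F_\cS$ is full if and only if $\cS$ is full.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that $\cS$ is maximal. By Lemma~\ref{LemSub}(ii) and Proposition~\ref{PropSh}, for $v:V\to\unit$ in $\bK$ we have
\begin{equation}\label{EqMax}
j(v)\neq0\quad\Leftrightarrow\quad v\in\cS\quad\Leftrightarrow\quad j(v)\text{ is an epimorphism.}
\end{equation}
By Lemma~\ref{LemSub}(i) the unit of $\bT_\cS$ is simple, so the commutative $k$-algebra $k_\cS=\End(\unit)$ is a field. The left exact extension of $F_\cS$ is $j$, so (i) follows from \eqref{EqMax}.

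Conversely, assume that $\cS=\cS_F$. By Proposition~\ref{PropUni} we have $\widetilde F\simeq E\circ j$ for an exact tensor functor $E$. Take $v\notin\cS$ and let $J$ be the image of $j(v)$, so that $E(J)=0$. The subobject $J'=(\unit/J)^\vee$ of $\unit$ is the image of some $j(v')$. Since $E(J')=\unit$, we have $v'\in\cS$. Hence $J'=\unit$ and $J=0$. By Proposition~\ref{PropSh}(ii), $u\otimes v=0$ for some $u\in\cS$. So no splitting system contains both $\cS$ and $v$, and $\cS$ is maximal.

For (ii), take $Y\in\bD$, $u:U\to\unit$ in $\cS$ and $v:U\otimes Y\to\unit$. By \eqref{EqMax} and exactness of $j(\sigma_u\otimes Y)$, we have $v\circ(\delta_u\otimes Y)\notin\cS$ if and only if $j(v)=j(u)\otimes x$ for some, necessarily unique, $x:jY\to\unit$. Every $x$ arises in this way, by Proposition~\ref{PropSh}(iii). Moreover, $x=j(w)$ if and only if $v-u\otimes w\notin\cS$. Hence $(\mathrm{D}_Y)$ says precisely that $\bD(Y,\unit)\to\bT_\cS(jY,\unit)$ is surjective. Part (ii) follows, using rigidity of $\bD$.
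\end{proof}

\section{Main theorem and applications}\label{SecMain}

\subsection{Main results}
Fix a pseudo-tensor category $\bD$ over $k$. Theorem~\ref{ThmA} follows from Theorem~\ref{ThmRigid} and the next result. A decomposition as in part (i), indexed by the homological kernels that occur, is due to \cite{Co3}. What is new in that part is the internal description of the index set.

\begin{theorem}\label{Thm}
\begin{enumerate}[label=(\roman*)]
\item For every tensor category $\bT'$ over an extension of $k$, the points $F_\cS$ induce an equivalence
$$\coprod_{\cS}\Tens^{ex}(\bT_\cS,\bT')\;\simeq\;\Tens^{faith}(\bD,\bT'),$$
where $\cS$ runs over the maximal splitting systems.
\item A morphism $v:U\to\unit$ in $\bK$ is persistent if and only if $\widetilde F(v)\neq0$ for some point $F$. In particular, $\bD$ has a point if and only if no standard cover is zero.
\item $\bD$ has a universal point if and only if $\cP$ is a splitting system. The universal point is then $F_\cP$.
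\item $\bD$ has an abelian envelope if and only if exactly one maximal splitting system $\cS$ is rational. The envelope is then $F_\cS$, and it is fully faithful if and only if $\cS$ is full.
\end{enumerate}
\end{theorem}
\begin{proof}
Monoidal natural transformations between tensor functors on a rigid category are invertible. So $\Tens^{faith}(\bD,\bT')$ is a disjoint union according to the value of $\cS_F$, and (i) follows from Propositions~\ref{PropUni} and~\ref{PropMax}.

In (ii), one implication is Lemma~\ref{LemSF}. If $v$ is persistent, then no standard cover is zero, so the standard covers form a splitting system. For that system $j(v)\neq0$, by Proposition~\ref{PropSh}(ii). By Lemma~\ref{LemSub}(ii), $v$ lies in a maximal splitting system, and this is the system of a point by Proposition~\ref{PropMax}. The last claim in (ii) is the case $v=\id_\unit$.

If $\cP$ is a splitting system, it is the only maximal one, so $F_\cP$ is universal by (i). If $F$ is universal, then all points have splitting system $\cS_F$, by Lemma~\ref{LemSF}. Hence $\cP=\cS_F$ by (ii). This proves (iii).

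For (iv), let $\bT'$ be a tensor category over $k$. A tensor functor $\bT_\cS\to\bT'$ induces a $k$-algebra morphism $k_\cS\to k$, which forces $k_\cS=k$. So only rational systems contribute to (i) for such $\bT'$. If there is exactly one, it therefore gives an abelian envelope. Conversely, let $F$ be an abelian envelope. Then $\cS_F$ is maximal and rational. For any rational maximal $\cS$, the point $F_\cS$ factors through $F$ by an exact tensor functor, so $\cS=\cS_F$ by Lemma~\ref{LemSF}. The claim on fullness is Proposition~\ref{PropMax}(ii).
\end{proof}

\subsubsection{}
If $\cP$ is a rational splitting system, then $\bD$ has an abelian envelope. We do not know whether the converse always holds, as there might be further points which exist only over larger fields. It does hold in the following case. We say that $\bD$ is {\bf of countable type} if its morphism spaces have at most countable dimension and every object is a summand of a member of one countable set of objects.

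\begin{theorem}\label{ThmC}
A pseudo-tensor category $\bD$ of countable type over $\mC$ has an abelian envelope if and only if $\cP$ is a rational splitting system.
\end{theorem}
\begin{proof}
Assume that $\bD$ has an envelope, with splitting system $\cS$. We must show that $\cP\subset\cS$. Let $v=v_0\circ\iota_a$ be persistent, with $a$ and $v_0$ in $\bD$. By Theorem~\ref{Thm}(ii), there is a point $F:\bD\to\bT$ such that $F(v_0)$ is non-zero on $\ker F(a)$. It suffices to find such a point over $\mC$.

Choose a full monoidal subcategory $\bD_1\subset\bD$ with countably many objects, containing $a$ and $v_0$, such that every object of $\bD$ is a summand of an object of $\bD_1$. Choose bases for its morphism spaces. Some countable subfield $k_0\subset\mC$ contains the structure constants of composition and tensor product, and the coordinates of the identities, the monoidal constraints, $a$ and $v_0$. The $k_0$-spans of the bases form a countable monoidal subcategory $\bD_0$ with $\mC\otimes_{k_0}\bD_0=\bD_1$.

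The axioms for a tensor category over a field are of first order. By the L\"owenheim--Skolem theorem, $F|_{\bD_0}$ factors through a countable elementary substructure $\bT_0$ of $\bT$. This is a tensor category over a countable field $k_1\supset k_0$, and its inclusion is exact. For a finite extension $k'/k_1$, the $k'$-modules in $\bT_0$ form a tensor category over $k'$, since by separability each is a summand of a free module. Passing to the colimit along a tower of such extensions, we obtain an exact tensor functor from $\bT_0$ to a tensor category over $\overline{k_1}$. Let $\bT'$ be the ultrapower of the latter category along a non-principal ultrafilter on $\mN$. Its ground field is algebraically closed of cardinality $2^{\aleph_0}$, so we can identify it with $\mC$ over $k_0$.

The resulting functor $\bT_0\to\bT'$ is exact and faithful. The composite $\bD_0\to\bT'$ therefore extends to a $\mC$-linear tensor functor $F':\bD\to\bT'$ which is faithful on $\bD_0$, with $F'(v_0)$ non-zero on $\ker F'(a)$.

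It remains to show that $F'$ is faithful. In a tensor category, morphisms $w_1,\ldots,w_n:W\to\unit$ are linearly independent if and only if
\begin{equation}\label{EqAlt}
\sum_{\pi\in \mathrm{S}_n}\mathrm{sgn}(\pi)\,w_{\pi(1)}\otimes\cdots\otimes w_{\pi(n)}\neq0.
\end{equation}
Indeed, the sum is alternating, so it vanishes for dependent morphisms. For independent ones, $W\to\unit^{\oplus n}$ and its tensor powers are epimorphisms, so the terms of the sum are independent. Now let $w_1,\ldots,w_n$ be distinct basis elements of $\bD_0(W,\unit)$. Since $\bD$ has a point over $\mC$, namely its envelope, \eqref{EqAlt} holds in $\bD_0$. It then holds in $\bT'$, so the $F'(w_i)$ are independent over $\mC$. Thus $F'$ is injective on $\bD(W,\unit)$ for all $W\in\bD_1$. Passing to summands and using rigidity, we find that $F'$ is faithful.
\end{proof}

\subsection{Hereditary tensor categories}
We call a tensor category {\bf hereditary} if $\Ext^1(X,-)$ sends epimorphisms to surjections for every object $X$. The following recognition result does not involve the quotient property. Derived categories were used to study envelopes in \cite{CO, CS, FGH}, and the outline of our proof is that of \cite[Theorem~B]{FGH}: transport a functor along a derived equivalence and show that it preserves the hearts. The equivalence, and the reason why the hearts are preserved, are different here.

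\begin{prop}\label{PropHer}
Let $\bT$ be a hereditary tensor category over $k$. Let $\bD\subset\bT$ be a full replete pseudo-tensor subcategory which is closed under extensions and under images of morphisms, and which generates $\Db(\bT)$ as a triangulated category. Then $\bD\to\bT$ is a universal point, and in particular an abelian envelope.
\end{prop}
\begin{proof}
We regard $\bD$ as an exact category. As it is closed under images, a bounded complex in $\bD$ is spliced from short exact sequences in $\bD$ if and only if it is exact in $\bT$. These complexes form a thick tensor ideal in the bounded homotopy category of $\bD$. So the Verdier quotient $\Db(\bD)$ is monoidal, and we have a triangulated tensor functor $\Phi:\Db(\bD)\to\Db(\bT)$.

1: We show that $\Phi$ is an equivalence. In the derived category of an exact category, the morphisms $A\to B[n]$ between two objects form the Yoneda group $\Ext^n(A,B)$, which is zero for $n<0$, see \cite[Appendix~A]{Po}. For $A,B\in\bD$ and $n\le1$, these groups are the same in $\bD$ and $\bT$. In either category, an element of $\Ext^2(A,B)$ is the product of some $\varepsilon\in\Ext^1(A,C)$ with an extension $0\to B\to M\to C\to0$. Since $\varepsilon$ lifts to $\Ext^1(A,M)$, this product is zero. Hence $\Ext^n$ vanishes in both categories for $n\ge2$. It follows that $\Phi$ is fully faithful, and it is essentially surjective by assumption.

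Moreover, every $X\in\bT$ is represented by a complex in $\bD$ which lies in degrees $-1,0,1$. Indeed, if $(C,d)$ is a complex in $\bD$ representing $X$, then so is
\begin{equation}\label{EqTrunc}
\im d^{-1}\to C^0\to\im d^0.
\end{equation}

2: We show that every point $F:\bD\to\bT'$ is exact on $\bD$, using the argument of \cite[\S 2.4]{CEOP}. Consider a short exact sequence
$$\xi:\quad 0\to A\xrightarrow{i}B\xrightarrow{p}C\to0$$
in $\bD$. Let $w:W\to\unit$ be the pullback in $\bT$ of $p\otimes C^\vee$ along $\co_C$. Then $w\neq0$, and $W$ lies in $\bD$ because it is an extension of $\unit$ by $A\otimes C^\vee$. Adjunction gives $g:W\otimes C\to B$ with $p\circ g=w\otimes C$. As in Lemma~\ref{LemHtp}, there is $r:W\otimes B\to A$ with
$$i\circ r+g\circ(W\otimes p)=w\otimes B\qquad\text{and}\qquad r\circ(W\otimes i)=w\otimes A.$$
So $w\otimes\xi$ is nullhomotopic in $\bD$, and hence $F(w)\otimes H^n(F\xi)=0$ for all $n$. Since $F(w)$ is an epimorphism, $F\xi$ is exact.

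3: By steps 1 and 2, $F$ extends to a triangulated tensor functor $\Psi:\Db(\bT)\to\Db(\bT')$. By \eqref{EqTrunc}, the cohomology of $\Psi X$ lies in degrees $-1,0,1$ for every $X\in\bT$. Applying this also to $X\otimes X$, the K\"unneth formula gives
$$H^{n}(\Psi X)\otimes H^{n}(\Psi X)\;\simeq\;H^{2n}(\Psi(X\otimes X))\;=\;0\qquad\text{for }n=\pm1.$$
By (T1), $\Psi X$ is concentrated in degree $0$. So $\Psi$ restricts to an exact tensor functor $\bT\to\bT'$ extending $F$, and \eqref{EqEnv} is essentially surjective.

4: Let $E,E':\bT\to\bT'$ be exact tensor functors. A monoidal natural transformation $E|_\bD\to E'|_\bD$, applied termwise, gives one from $\Db(E)\circ\Phi$ to $\Db(E')\circ\Phi$. Since $\Phi$ is a tensor equivalence, it extends to $E\to E'$. The extension is unique because, by \eqref{EqTrunc}, every object of $\bT$ is a subquotient of an object of $\bD$. So \eqref{EqEnv} is fully faithful.
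\end{proof}

\begin{remark}\label{RemNoBraid}
The proof uses neither a braiding on $\bT'$ nor the symmetry of $F$, and (T1) holds without a braiding, see \cite[\S 1]{CEOP}. Hence $\bD\subset\bT$ is also an abelian envelope in the sense of \cite{CEOP, FGH}, where all monoidal functors are allowed.
\end{remark}

\subsection{An envelope without the quotient property}
\subsubsection{}\label{DefB}
We need a semisimple tensor category $\bB$ over $k$, with objects of finite length, and an object $Q\in\bB$ with the following property.
\begin{enumerate}
\item[$(\ast)$] For each $N\in\mN$ there is a tensor functor $R:\bB\to\bB'$ to a tensor category over $k$ such that $\unit^{\oplus N}$ is a direct summand of $RQ$.
\end{enumerate}
Such a functor $R$ is automatically exact and faithful.

In characteristic zero, we can take Deligne's category $[\mathrm{GL}_t,k]$ with $t\notin\mZ$, its generator $Q=V_t$, and $R:V_t\mapsto V_{t-N}\oplus\unit^{\oplus N}$, see \cite[10.3 and 10.5]{De2}. Over an arbitrary field we can take the Delannoy category of \cite{HS, HSS}. This is the category of finite length representations of $\mathrm{Aut}(\mR,<)$ for the Euler characteristic measure, and it is a semisimple tensor category in every characteristic \cite[\S 1.1]{HSS}. Here $Q$ is the Schwartz space of $\mR$, and $R$ is restriction to the stabiliser of $N$ real numbers. Each of the $N$ fixed points contributes a summand $\unit$ to $RQ$.

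\subsubsection{}\label{DefT}
Let $\bT$ be the following category. An object is a graded object $X=\bigoplus_{i\in\mZ}X_i$ of $\bB$, with finitely many non-zero terms, together with arbitrary morphisms
$$\theta_n:\;X_i\to\Sym^nQ\otimes X_{i+n},\qquad n\ge1,\; i\in\mZ.$$
Morphisms in $\bT$ preserve the grading and commute with all $\theta_n$. Consider the commutative algebra $A=\Sym Q$ in $\Ind\bB$. We view $\theta=\id+\sum_n\theta_n$ as an $A$-linear endomorphism of $A\otimes X$. It is invertible, since $\theta-\id$ is nilpotent. We define
$$(X,\theta)\otimes(X',\theta')=(X\otimes X',\theta\otimes_A\theta'),$$
with the total grading, and with the constraints and braiding of $\bB$.

\begin{lemma}\label{LemT}
$\bT$ is a hereditary tensor category over $k$ in which all objects have finite length.
\end{lemma}
\begin{proof}
Since $\Sym^nQ\otimes-$ is exact, $\bT$ is abelian and the forgetful functor to $\bB$ is exact and faithful. So objects have finite length and $\End(\unit)=k$. The dual of $(X,\theta)$ is $X^\vee$, with the opposite grading and the inverse of the transpose of $\theta$.

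As $\bB$ is semisimple, an extension of $X$ by $Y$ splits as a graded object. It is thus given by a family of morphisms $X_i\to\Sym^nQ\otimes Y_{i+n}$, and every such family defines an extension. These families lift along any epimorphism $Y'\tto Y$, again by semisimplicity. So $\Ext^1(X,Y')\to\Ext^1(X,Y)$ is surjective.
\end{proof}

\subsubsection{}\label{DefD}
We identify $\bB$ with the objects of $\bT$ concentrated in degree $0$. Let $L$ be $\unit$ placed in degree $1$, which is an invertible object. Let $V$ have $V_0=Q$ and $V_1=\unit$, with $\theta_1:Q\to Q\otimes\unit$ the identity. There is an exact sequence
\begin{equation}\label{EqLVQ}
0\to L\to V\xrightarrow{q}Q\to0.
\end{equation}
Let $\cG$ be the class of objects of $\bT$ with a finite filtration whose successive quotients are quotients of objects
\begin{equation}\label{EqGen}
V^{\otimes a}\otimes(V^\vee)^{\otimes b}\otimes Y,\qquad a,b\in\mN,\; Y\in\bB.
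\end{equation}
This class is closed under quotients, extensions and tensor products. We define $\bD\subset\bT$ as the full subcategory of objects $X$ for which both $X$ and $X^\vee$ lie in $\cG$.

\begin{lemma}\label{LemHom}
We have $\Hom(X,L)=0$ for all $X\in\cG$.
\end{lemma}
\begin{proof}
We may assume that $X$ is the object in \eqref{EqGen}. Suppose that $h:X\to L$ is non-zero. Choose $N>a+b$ and $R$ as in $(\ast)$. We identify finite dimensional vector spaces with sums of copies of $\unit$ in $\bB'$, and write
$$RQ=Q'\oplus\langle e_1,\ldots,e_N\rangle,\qquad RV=Q'\oplus E,\qquad E=\langle e_0,e_1,\ldots,e_N\rangle,$$
where $e_0$ spans $R(V_1)$.

For $1\le i\le N$, the projection $RQ\to\langle e_i\rangle$ extends to an algebra morphism $\Sym RQ\to k[z]$ with $e_i\mapsto z$. For $Z\in\bT$, base change of $R(\theta)$ along this morphism gives a $k[z]$-linear automorphism $\theta^{(i)}$ of $k[z]\otimes RZ$. It is natural in $Z$ and compatible with tensor products and duals. It is the identity for $Z=Y$ and for $Z=L$. For $Z=V$ it sends $e_i$ to $e_i+ze_0$, and it fixes $Q'$ and the other basis vectors. So it acts on $E$ as a root subgroup $U_i$ of the group scheme $\mathrm{GL}(E)$.

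The object $RX$ is a direct sum of objects $M\otimes P$, where $M$ is a tensor product of at most $a+b$ copies of $E$ and $E^\ast$, and $P$ is a tensor product of $RY$ with copies of $Q'$ and its dual. The automorphisms $\theta^{(i)}$ act only on the factors $M$. On one of these summands $R(h)$ is non-zero, and there it amounts to a linear map $M\to\bB'(P,\unit)$. Composing with a suitable linear form, we obtain a non-zero $\varphi\in M^\ast$ which is invariant under all $U_i$.

The diagonal torus of $\mathrm{GL}(E)$ normalises each $U_i$. We may therefore replace $\varphi$ by a non-zero weight component, of weight $(m_0,\ldots,m_N)$. Since $h$ preserves degrees, $m_0=-1$. Since $\sum_i|m_i|\le a+b<N$, we have $m_i=0$ for some $i\ge1$. For the subgroup $\mathrm{SL}_2$ acting on $\langle e_0,e_i\rangle$, the vector $\varphi$ then has weight $-1$ and is invariant under the positive root subgroup $U_i$. So it generates a non-zero rational $\mathrm{SL}_2$-module with all weights at most $-1$. This is impossible, as the set of weights of such a module is stable under change of sign.
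\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By the closure properties of $\cG$, the category $\bD$ is a pseudo-tensor subcategory of $\bT$ which is closed under extensions and contains $V$ and $\bB$. If $I$ is the image of a morphism $X\to Y$ in $\bD$, then $I$ is a quotient of $X$ and $I^\vee$ is a quotient of $Y^\vee$. So $\bD$ is closed under images.

The triangulated subcategory of $\Db(\bT)$ generated by $\bD$ is closed under tensor products. It contains $L$ and $L^\vee$, by \eqref{EqLVQ} and its dual. Every $X\in\bT$ is filtered by the subobjects $\bigoplus_{i\ge n}X_i$, with successive quotients $L^{\otimes n}\otimes X_n$. Hence $\bD$ generates $\Db(\bT)$.

By Lemma~\ref{LemT} and Proposition~\ref{PropHer}, $\bT$ is the abelian envelope of $\bD$. By Lemma~\ref{LemHom}, no object of $\bD$ has a non-zero morphism to $L$.
\end{proof}

\begin{remark}
By Remark~\ref{RemNoBraid}, the pair $\bD\subset\bT$ is a symmetric counterexample to \cite[Conjecture~2.2.2]{CEOP} as stated there. By Theorem~\ref{Thm}, its persistent morphisms form a full splitting system and $\Ind\bT\simeq\Sh(\bK,\cP)$. On the other hand, no non-zero $w:W\to\unit$ in $\bD$ splits the morphism $q$ in \eqref{EqLVQ}. Otherwise the argument of Lemma~\ref{LemHtp}, carried out in $\bT$, would extend $w\otimes L$ to a non-zero morphism $W\otimes V\to L$. In particular $Z\otimes q$ is not split for any non-zero $Z\in\bD$. So the covers $s_f$ are needed for this category, and its envelope cannot be obtained from \cite[Theorem~A]{Co1} or \cite[Theorem~A]{CEOP}.
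\end{remark}

\end{document}
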